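\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cyc}{cyc}
\def\calA{\mathcal{A}}\def\calB{\mathcal{B}}\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}\def\calE{\mathcal{E}}\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}\def\calH{\mathcal{H}}\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}\def\calM{\mathcal{M}}\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\fra{\mathfrak{a}}\def\frc{\mathfrak{c}}\def\frg{\mathfrak{g}}
\def\frp{\mathfrak{p}}\def\frt{\mathfrak{t}}\def\frz{\mathfrak{z}}
\def\frG{\mathfrak{G}}
\def\DD{\mathbb{D}}\def\FF{\mathbb{F}}\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}\def\VV{\mathbb{V}}\def\ZZ{\mathbb{Z}}
\def\bH{\mathbf{H}}\def\bY{\mathbf{Y}}\def\one{\mathbf{1}}
\def\sB{\mathsf{B}}\def\sD{\mathsf{D}}\def\sS{\mathsf{S}}
\def\tilW{\widetilde{W}}\def\tcH{\widetilde{\calH}}
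\def\Wa{W_{\textup{aff}}}\def\xcoch{\mathbb{X}_*}
\def\Ah{\calA^{\heartsuit}}\def\Aa{\calA^{\textup{ani}}}
\def\Bun{\textup{Bun}}\def\St{\textup{St}}\def\rs{\textup{rs}}
\def\Db{D^b_{\textup{coh}}}\def\Ql{\overline{\QQ}_\ell}
\def\hl{\overleftarrow{h}}\def\hr{\overrightarrow{h}}
\def\sHom{\mathcal{H}om}
\newcommand{\tw}[1]{\langle #1\rangle}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title[Global Springer theory for coherent sheaves]{Global Springer Theory for Coherent Sheaves:\\ the affine Hecke category action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, 14F08; Secondary 20C08, 14M15}

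\begin{document}

\begin{abstract}
Yun showed that the fundamental classes of the Hecke correspondences of the parabolic Hitchin fibration define an action of the affine Weyl group on its direct image complex. We lift this theorem from cycles to coherent sheaves. The Hecke correspondences have canonical finite birational Cohen--Macaulay models, whose structure sheaves define an action of the affine braid group on the coherent derived category of the parabolic Hitchin stack. This extends to an action of the whole affine Hecke category. The results hold over the generically regular semisimple part of the Hitchin base, in every characteristic prime to the order of the Weyl group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is a categorical form of the global Springer theory of \cite{Y1}. We keep the correspondences used there, and replace their fundamental classes by integral kernels.

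\subsection{Springer theories: Cohomological and Categorical}

We begin with what is known for Lie algebras and for Hitchin fibrations.

\subsubsection{The classical theory}
The Weyl group $W$ acts on the regular semisimple part of the Grothendieck resolution $\widetilde{\frg}\to\frg$. Let $Z_w$ be the closure of the graph of $w$. The cycles $[Z_w]$ give the Springer action on cohomology. Riche \cite{Ri} and Bezrukavnikov--Riche \cite{BR} lifted it to a braid group action on $\Db(\widetilde{\frg})$. In characteristic zero or larger than the Coxeter number, it is shown in \cite{BR} that $Z_w$ is Cohen--Macaulay and that $\calO_{Z_w}$ is the kernel of the standard lift of $w$. The proof uses modular representations of $\frg$. The relation of these kernels to Soergel bimodules is studied in \cite{Do}.

\subsubsection{The global theory}
Let $f:\calM\to\Ah\times X$ be the parabolic Hitchin fibration of a reductive group $G$ on a curve $X$. The group $\tilW=\xcoch(T)\rtimes W$ acts on a dense open substack of $\calM$. Let $\calH_w$ be the closure of the graph of $w\in\tilW$ in the Hecke correspondence. The main theorem of \cite{Y1} says that the cycles $[\calH_w]$ give an action of $\tilW$ on $f_*\Ql$. It is proved over any open part of the anisotropic locus $\Aa$ on which Ng\^o's codimension estimate \cite{Ngo} holds. Later work adds the action of Chern classes \cite{Y2}, and treats $f_!\Ql$ over $\Ah$ subject to a codimension estimate \cite{Y3}.

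The lattice part of this action is presented in \cite{Y1} as a cohomological shadow of the 't Hooft operators of \cite{KW}, which should act on coherent sheaves. Coherent Hecke operators without parabolic structure are studied, for example, in \cite{DP} away from the discriminant and in \cite{To} for elementary modifications of vector bundles. The stack of such modifications on a formal disk is studied in \cite{Loc}. We have not found a counterpart of the theorem of Bezrukavnikov--Riche for the correspondences $\calH_w$ in the literature.

\subsection{New features of the global situation}

Each braid relation involves only a finite Weyl group, so the braid relations are to be expected from \cite{BR}. The difficulty is to control the kernel attached to an arbitrary element of the infinite group $\tilW$. A priori it is a complex, pushed forward from a long derived fiber product.

We show that this fiber product is the zero locus of a logarithmic one-form on a family of Bott--Samelson varieties. A logarithmic vanishing theorem, combined with duality, then forces the kernel to be a Cohen--Macaulay sheaf. The use of logarithmic forms is suggested by the relation between Hodge modules and the Steinberg variety (\cite{Ta}; see also the introduction of \cite{BR}). To obtain the vanishing theorem in all characteristics, we adapt arguments of Petrov \cite{Pe} and Hara \cite{Ha}.

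\subsection{Main Results}

We keep the standing assumptions of \cite{Y1}: the characteristic does not divide $|W|$, and Higgs fields are twisted by a divisor $D=2D'$ with $\deg D\geq2g_X$. We work over all of $\Ah$, and assume no codimension estimate. Convolution of kernels is denoted by $*$.

\begin{thm}[See Th.~\ref{th:braid}]
For each $w\in\tilW$ there is a canonical finite birational morphism $\tcH_w\to\calH_w$ with $\tcH_w$ Cohen--Macaulay. Its structure sheaf $\calK_w$ is the kernel of an autoequivalence of $\Db(\calM)$, and
\begin{equation*}
\calK_v*\calK_w\cong\calK_{vw}\qquad\text{if }\ell(vw)=\ell(v)+\ell(w).
\end{equation*}
This defines an action of the braid group of $\tilW$ on $\Db(\calM)$. Each element $\lambda$ of the lattice $\xcoch(T)$ acts by a Cohen--Macaulay sheaf of generic rank one on $\calH_\lambda$.
\end{thm}

The braid group action is part of a larger structure. Let $\sS$ be the category of Soergel bimodules for $\tilW$ (Sec.~\ref{ss:hecke}), so that $K^b(\sS)$ is the affine Hecke category.

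\begin{thm}[See Th.~\ref{th:hecke}]
The monoidal category $K^b(\sS)$ acts on $\Db(\calM)$. Every Soergel bimodule acts by a Cohen--Macaulay sheaf on the Hecke correspondence, and the Rouquier complex of $w$ acts by $\calK_w$. Locally on $\calM$, the homomorphisms between these Cohen--Macaulay sheaves are obtained from those of $\sS$ by extension of scalars.
\end{thm}

On Grothendieck groups we get an action of the affine Hecke algebra with parameter $[\calO_X(-D)]$. On fundamental cycles we get back the main theorem of \cite{Y1}, now on the whole anisotropic locus (Cor.~\ref{c:decat}).

One part of the classical picture is left open. We do not know whether $\tcH_w\to\calH_w$ is an isomorphism for every $w$, and we do not claim that $\calH_w$ itself is Cohen--Macaulay.

Sec.~\ref{s:not} fixes notation. Sec.~\ref{s:geom} contains the geometry of the correspondences, and Sec.~\ref{s:action} the proofs of the two theorems. The vanishing theorem is proved in App.~\ref{s:van}, which is independent of the rest.

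\section{Notations and conventions}\label{s:not}

\subsection{The group and the curve}
The field $k$ is algebraically closed of characteristic $p\geq0$. Let $G\supset B$ be a connected reductive group and a Borel subgroup, with Cartan torus $T$, roots $\Phi$ and Weyl group $W\neq1$. We assume $p\nmid|W|$, so $p\neq2$. Then $\frg$ has a nondegenerate invariant symmetric form, and distinct reflections of $W$ fix distinct hyperplanes of $\frt$. The quotient $\frc=\frt/W$ is an affine space with homogeneous coordinates $f_i$, whose Jacobian is a nonzero multiple of the product of the positive roots.

Write $\tilW=\Omega\ltimes\Wa$, where $\Omega$ consists of the elements of length zero. The letter $s$ denotes a simple reflection of $\Wa$, and $\alpha_s\in\Phi$ is the gradient of the corresponding affine root. The braid group of $\tilW$ has generators $T_w$ and relations $T_vT_w=T_{vw}$ for $\ell(vw)=\ell(v)+\ell(w)$.

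Let $X$ be a smooth connected projective curve, and $L=\calO_X(D)$ with $D$ as above. The open subset $\Ah\subset H^0(X,\frc_L)$ consists of the generically regular semisimple sections. Stacks of Higgs bundles are always restricted to $\Ah$. A superscript $\rs$ denotes the part over those $(a,x)\in\Ah\times X$ for which $a(x)$ is regular semisimple.

\subsection{The parabolic Hitchin stack}\label{ss:M}
Let $\Bun$ classify triples $(x,\calE,\calE^B_x)$ consisting of a point of $X$, a $G$-torsor and a $B$-reduction at that point. Let $\fra\subset\textup{Ad}(\calE)$ be the subsheaf of sections whose value at $x$ lies in the Borel subalgebra. The stack $\calM$ classifies such triples together with $\varphi\in H^0(X,\fra\otimes L)$. It is smooth of pure dimension
\begin{equation*}
d=\deg D\cdot\dim G+1.
\end{equation*}
The map $f:\calM\to\Ah\times X$ is flat, and so is the map $\bar\varphi:\calM\to\frt\otimes L$ which takes the Cartan part of $\varphi(x)$ \cite[3.1.8, 3.4.1, 3.4.2]{Y1}. We write $\tw{i}$ for the tensor product with $x^*L^i$.

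Fiber products of stacks and functors on complexes are derived; see \cite{GR} for the formalism. For a perfect complex $P$ of nonnegative amplitude, $\VV(P)$ is its derived total space. The functor $\VV$ commutes with base change and fiber products. The stack $\VV(R\Gamma(X,\fra\otimes L))$ over $\Bun$ is quasi-smooth of virtual dimension $d$. Over $\Ah$ it is therefore classical and equal to $\calM$.

\subsection{The Hecke correspondence}
Let $\bH\rightrightarrows\Bun$ be the groupoid of modifications at $x$, with its reduced structure. It is a union of \emph{bounded} parts, each of which is, for either projection, a bundle of finite unions of affine Schubert varieties. On $\bH\times X$ we have two sheaves $\fra_0,\fra_1$, identified away from $x$. Put $\FF=\calM\times_{\Bun}\bH$. The Hecke correspondence $\calH\subset\FF$ is the locus where $\varphi$ is a section of $\fra_1\otimes L$. Its projections $\hl,\hr:\calH\to\calM$ are proper on bounded parts. Up to nilpotents, their fibers are affine Springer fibers \cite[Sec.~4.2]{Y1}.

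Locally on $\calM^{\rs}$ we can conjugate $\varphi$ into $\frt[[t]]$ by an element of the Iwahori subgroup. The reduced affine Springer fiber is then $\tilW$, with one point in each Schubert cell. So the reduced structure of $\calH^{\rs}$ is the disjoint union of the graphs $\Gamma_w$ of a right action of $\tilW$ (cf.~\cite[4.3.8]{Y1}). We index $\Gamma_w$ by its Schubert cell, and let $\calH_w$ be its closure. On $\calH_w$ we have $\bar\varphi\circ\hr=w^{-1}(\bar\varphi\circ\hl)$. For $\omega\in\Omega$, both projections of $\calH_\omega$ are isomorphisms.

\section{Geometry of the Hecke correspondences}\label{s:geom}

In this section, we bound the dimension of $\calH$, and then find equations for the $\calH_s$ and their fiber products.

\subsection{A codimension estimate}
Let $(a,x)\in(\Ah\times X)(k)$. Choose a coordinate $t$ and a trivialization of $L$ at $x$. Put $m=|W|$ and $\tau=t^{1/m}$, and let $\zeta$ be a primitive $m$-th root of unity. The germ of $a$ lifts to some $\gamma\in\frt[[\tau]]$, and $\gamma(\zeta\tau)=u\gamma(\tau)$ for a unique $u\in W$. Call a series \emph{equivariant} if it satisfies this identity. Let $v$ be the valuation of the discriminant of $a$ at $x$, and $c=\codim\frt^u$. By \cite{KL,Be}, the affine Springer fiber has dimension
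\begin{equation*}
\delta(a,x)=(v-c)/2.
\end{equation*}
Let $\frz\subset\frt$ be the intersection of the root hyperplanes containing $\gamma(0)$, and put $r(a,x)=\codim\frz$. These functions are constructible, and $r=0$ exactly on the regular semisimple locus.

The next proposition is a tangent space estimate of Severi type. Its local part follows \cite{GKM}.

\begin{prop}\label{p:codim}
A locally closed subset of $\Ah\times X$ on which $\delta$ and $r$ are constant has codimension at least $\delta+r$.
\end{prop}
\begin{proof}
It suffices to prove this in each fiber over $X$. So fix $x$, and let $S\subset\Ah$ be a smooth locally closed subvariety on which $v,\delta,r$ are constant. Fix $a\in S(k)$, with $\gamma$ as above.

A vector $\dot a\in T_aS$ is the derivative of an arc $a_\epsilon\in S(k[[\epsilon]])$. The discriminant of $a_\epsilon$ is $t^v$ times a unit of $k[[\epsilon,t]]$. By Abhyankar's lemma and normality, $a_\epsilon$ lifts to an equivariant $\gamma_\epsilon\in\frt[[\epsilon,\tau]]$ with $\gamma_0=\gamma$. Each $\alpha(\gamma_\epsilon)$ divides $t^v$, so it is a power of $\tau$ times a unit. Hence
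\begin{equation}\label{eq:tangent}
\dot a=(\langle df_i(\gamma),\dot\gamma\rangle)_i,\qquad\text{with $\dot\gamma\in\frt[[\tau]]$ equivariant and }\dot\gamma(0)\in\frz.
\end{equation}

Let $\kappa:C\to X$ be the normalized cameral curve of $a$. Put
\begin{equation*}
\mathcal{J}=(\kappa_*\calO_C\otimes\frt^*)^W,\qquad\calN=\mathcal{J}^\vee\otimes L.
\end{equation*}
Pairing with the $df_i$ embeds $\calN$ in $\frc_L$ with torsion cokernel. Choose an eigenbasis $e_j$ of $u$ in $\frt$. The completion $\widehat{\calN}_x$ has a basis $e_j\tau^{-n_j}$ with $0\leq n_j<m$, and consists of the equivariant series of $\tau$-order greater than $-m$. The eigenvalues of $u$ are stable under inversion, so $\sum n_j/m=c/2$. The Jacobian has valuation $v/2$. Thus $\widehat{\calN}_x$ has colength $\delta$ in $\widehat{\frc}_{L,x}$.

The line bundle $\omega_X\otimes L^{-1}(x)$ has negative degree, so its pull-back to $C$ has no sections. By Serre duality $H^1(X,\calN(-x))=0$. Therefore
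\begin{equation*}
H^0(X,\frc_L)\longrightarrow\widehat{\frc}_{L,x}/t\widehat{\calN}_x
\end{equation*}
is a surjection onto a space of dimension $\delta+\dim\frt$. Equivariant series of positive order lie in $t\widehat{\calN}_x$. So by (\ref{eq:tangent}) the image of $T_aS$ has dimension at most $\dim\frz$, and $T_aS$ has codimension at least $\delta+r$.
\end{proof}

Since $f$ is flat and the fibers of $\hl$ have dimension $\delta$, we obtain:

\begin{cor}\label{c:dim}
Over the locus $\{r\geq i\}$, every bounded part of $\calH$ has dimension at most $d-i$.
\end{cor}

\subsection{Simple reflections}\label{ss:simple}
Let $\Bun\to\Bun_s$ be the $\PP^1$-bundle given by the minimal parahoric of $s$ (see \cite{Y2}), and $\bY_s=\Bun\times_{\Bun_s}\Bun\subset\bH$. A point of $\bY_s$ gives two points $l_0,l_1$ of a projective line. The parahoric Lie algebra sheaf $\frp$ surjects onto the space of vector fields on this line, and $\fra_i$ is the preimage of the fields vanishing at $l_i$. Let $\fra_{01}$ be the preimage of the fields vanishing on the divisor $l_0+l_1$. It has colength one in both $\fra_0$ and $\fra_1$.

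Consider the $\PP^1$-bundle $\calM\times_{\Bun}\bY_s\to\calM$, with relative tangent bundle $T_s$ and diagonal section $\Delta$. The Higgs field gives a section of $T_s\tw{1}$ vanishing on $\Delta$. Let $\St_s$ be its divisor. The residual divisor $\St_s-\Delta$ is the locus $\varphi\in\fra_{01}\otimes L$, and its equation restricts on $\Delta$ to $\pm\alpha_s(\bar\varphi)$.

Where $\alpha_s(\bar\varphi)\neq0$, the vector field has two simple zeros, and the residual divisor is the graph of the involution exchanging them. By Cor.~\ref{c:dim}, every component of this divisor meets the regular semisimple locus. It is therefore reduced and equal to $\calH_s$. Thus
\begin{equation}\label{eq:Hs}
\St_s=\Delta+\calH_s,\qquad\calH_s=\VV(R\Gamma(X,\fra_{01}\otimes L)),\qquad\St_s=\calM\times_{\calM_s}\calM,
\end{equation}
where $\calM_s=\VV(R\Gamma(X,\frp\otimes L))$. The last identity holds because the complexes $[\fra_0\oplus\fra_1\to\frp]$ and $[\fra_0\to\frp/\fra_1]$ are quasi-isomorphic.

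The divisor $\calH_s$ has degree one on the fibers and is symmetric in its two ends. This and the adjunction formula give
\begin{equation}\label{eq:omega}
\hl_*\calO_{\calH_s}=\hr_*\calO_{\calH_s}=\calO_{\calM},\qquad\omega_{\St_s/\calM}=\calO\tw{1},\qquad\omega_{\calH_s/\calM}=\calO(-\Delta)\tw{1}.
\end{equation}

\subsection{Bott--Samelson correspondences}
For a word $s_1,\dots,s_n$, put
\begin{equation*}
\bY=\bY_{s_1}\times_{\Bun}\cdots\times_{\Bun}\bY_{s_n},\qquad Z=\calH_{s_1}\times_{\calM}\cdots\times_{\calM}\calH_{s_n}.
\end{equation*}
The stack $\bY$ classifies chains $\calE_0,\dots,\calE_n$ of parabolic bundles. On $\bY\times X$ we have sheaves $\fra_i$ for $0\leq i\leq n$, and $\fra_{i-1,i}\subset\frp_i$ for $1\leq i\leq n$. Let $\Sigma_i$ be the divisor $\calE_{i-1}=\calE_i$, and $\Sigma=\sum\Sigma_i$.

Let $\mathcal{T}$ be the relative tangent bundle of the projection $\bY\to\Bun$ to the \emph{last} bundle $\calE_n$. We form $\calM\times_{\Bun}\bY$ using the \emph{first} bundle $\calE_0$.

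\begin{prop}\label{p:log}
The stack $Z$ is the derived zero locus in $\calM\times_{\Bun}\bY$ of a section of a vector bundle $E$ of rank $n$ pulled back from $\bY$. Locally over $X$,
\begin{equation*}
E^\vee\cong\mathcal{T}(-\log\Sigma).
\end{equation*}
\end{prop}
\begin{proof}
By (\ref{eq:Hs}), $Z$ is obtained by applying $\VV(R\Gamma(X,-\otimes L))$ to the complex
\begin{equation*}
\fra_0\oplus\bigoplus_{i=1}^n\fra_{i-1,i}\longrightarrow\bigoplus_{i=0}^{n-1}\fra_i,\qquad(\varphi_0,\dots,\varphi_n)\mapsto(\varphi_{i+1}-\varphi_i)_i.
\end{equation*}
On $\bigoplus\fra_{i-1,i}$ this map is triangular, with the inclusions $\fra_{i-1,i}\subset\fra_{i-1}$ on the diagonal. So it is injective there, and the cokernel $Q$ of this restriction is finite and flat of rank $n$ over $\bY$. The complex is quasi-isomorphic to $[\fra_0\to Q]$. This proves the first assertion, with $E$ the direct image of $Q\otimes L$.

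Working locally over $X$, choose a coordinate $t$ and a trivialization of $L$ along $x$, and complete all sheaves there. They become lattices in a common bundle $V$ of loop algebras. The pairing $\textup{Res}\langle y,z\rangle dt/t$ on $V$ is perfect. The orthogonal of a parahoric subalgebra is its pro-nilpotent radical, so $\fra_i^\perp\subset\fra_i$ and $\fra_{i-1,i}^\perp\subset\frp_i$. With the convention $y_n=0$, we have
\begin{align*}
E^\vee&=\Big\{(y_i)\in\bigoplus_{i=0}^{n-1}V/\fra_i^\perp\ :\ y_{i-1}-y_i\in\fra_{i-1,i}^\perp\text{ for }1\leq i\leq n\Big\},\\
\mathcal{T}&=\Big\{(y_i)\in\bigoplus_{i=0}^{n-1}V/\fra_i\ :\ y_{i-1}-y_i\in\frp_i\text{ for }1\leq i\leq n\Big\}.
\end{align*}
The first line is the transpose of the definition of $Q$. The second describes the first order deformations of a chain of affine flags whose last flag is fixed.

Consider the evident map $E^\vee\to\mathcal{T}$. Filter both sides by the conditions $y_j=0$ for $j\geq i$. The graded pieces are the maps of line bundles
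\begin{equation}\label{eq:graded}
\fra_{i-1,i}^\perp/\fra_{i-1}^\perp\longrightarrow\frp_i/\fra_{i-1},
\end{equation}
which can be computed in $\mathfrak{sl}_2$. Take a coordinate $z$ on the projective line in which the two points are $0$ and $y$. The orthogonal of $z(z-y)\partial_z$ is spanned by $z^2\partial_z$ and $(2z-y)\partial_z$. The first field spans the image of $\fra_{i-1}^\perp$, and (\ref{eq:graded}) is evaluation at $z=0$. So (\ref{eq:graded}) vanishes exactly on $\Sigma_i=\{y=0\}$, to order one.

It follows that the determinant of $E^\vee\to\mathcal{T}$ has divisor $\Sigma$. It also follows that $\fra_{i-1,i}^\perp\subset\fra_{i-1}=\fra_i$ along $\Sigma_i$. The component of a vector normal to $\Sigma_i$ is $y_{i-1}-y_i$ modulo $\fra_i$, so the map factors through $\mathcal{T}(-\log\Sigma)$. By the computation of the determinant, it is an isomorphism onto this subsheaf.
\end{proof}

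\section{Construction of the categorical action}\label{s:action}

In this section, we prove the main theorems. We first set up a category in which kernels on $\calH$ can be convolved.

\subsection{The convolution category}
Let $\frG=\calM\times_{\Bun}\bH\times_{\Bun}\calM$ be the pull-back of the groupoid $\bH$ to $\calM$. It contains $\calH$ as a closed substack, and we again write $\hl,\hr$ for its projections. A \emph{kernel} is a complex with bounded coherent cohomology on a bounded part of $\frG$, set-theoretically supported on $\calH$. Passing to the colimit over the bounded parts, we get a stable $\infty$-category $\sD$ of kernels.

The composition $\mu:\frG\times_{\calM}\frG\to\frG$ defines a monoidal structure
\begin{equation*}
\calF*\calG=\mu_*(\calF\boxtimes_{\calM}\calG),\qquad\one=\calO_\Delta.
\end{equation*}
The convolution is again a kernel, because $\calM$ is smooth and $\mu$ is schematic and proper on the supports. For the same reasons, $\sD$ acts on $\Db(\calM)$ by $\calF*\calE=\hl_*(\calF\otimes\hr^*\calE)$.

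The projection $\frG\to\FF$ is finite on supports, so cohomological degrees and depth can be checked after direct image to $\FF$. On bounded parts of $\FF$ we have the Grothendieck duality $\DD=R\sHom(-,\hl^!\calO_{\calM})$. Call a kernel \emph{CM} if it is a Cohen--Macaulay sheaf of pure dimension $d$. Let $j$ be the inclusion of the regular semisimple locus.

\begin{lemma}\label{l:CM}
\begin{enumerate}
\item A kernel $\calF$ is CM if both $\calF$ and $\DD\calF$ lie in degrees $\leq0$.
\item A CM kernel $\calF$ embeds in $j_*j^*\calF$. It is the underived direct image of its restriction to $\{r\leq1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By local duality, $\DD$ sends a sheaf of dimension $\leq d$ to a complex in degrees $\geq0$. This complex lies in degree zero if and only if the sheaf is CM. By Cor.~\ref{c:dim}, the cohomology sheaves of $\calF$ and $\DD\calF$ have dimension $\leq d$. Under the hypothesis of (1), both $\DD\calF$ and $\DD\DD\calF=\calF$ therefore lie in degrees $\geq0$. This proves (1). Part (2) follows from Cor.~\ref{c:dim} for $i=1,2$ and Serre's conditions $S_1,S_2$.
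\end{proof}

A \emph{$w$-framing} of a kernel $\calF$ is an isomorphism $j^*\calF\cong\calO_{\Gamma_w}$. Framings can be multiplied and inverted, since $\calO_{\Gamma_v}*\calO_{\Gamma_w}=\calO_{\Gamma_{vw}}$. A framed CM kernel is a subsheaf of $j_*\calO_{\Gamma_w}$, and in particular a sheaf on $\calH_w$.

The space of endomorphisms of an invertible kernel is that of $\one$. This is the discrete set $\calO(\calM)$, which injects into $\calO(\calM^{\rs})$. So framed invertible kernels have trivial automorphism spaces, and form an ordinary group. Any homomorphism into this group is automatically a coherent action on $\Db(\calM)$.

\subsection{The generators}
Define
\begin{equation*}
\calK_\omega=\calO_{\calH_\omega},\qquad\calK_s=\calO_{\calH_s},\qquad\calK'_s=\calO_{\calH_s}(-\Delta)\tw{1},\qquad\calB_s=\calO_{\St_s}.
\end{equation*}
The decomposition $\St_s=\Delta+\calH_s$ gives two exact sequences, as in \cite{Ri}:
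\begin{gather}
0\to\one\tw{-1}\to\calB_s\to\calK_s\to0,\label{eq:seq1}\\
0\to\calK'_s\tw{-1}\to\calB_s\to\one\to0.\label{eq:seq2}
\end{gather}

\begin{lemma}\label{l:inverse}
We have $\calK_s*\calB_s\cong\calB_s\cong\calB_s*\calK_s$, and $\calK'_s$ is inverse to $\calK_s$.
\end{lemma}
\begin{proof}
By (\ref{eq:Hs}), the composition map
\begin{equation*}
\calH_s\times_{\calM}\St_s=\calH_s\times_{\calM_s}\calM\longrightarrow\St_s
\end{equation*}
is a base change of $\hl:\calH_s\to\calM$. So $\calK_s*\calB_s=\calB_s$ by (\ref{eq:omega}). Convolving (\ref{eq:seq2}) with $\calK_s$ identifies $\calK_s*\calK'_s\tw{-1}$ with the fiber of the restriction map $\calB_s\to\calK_s$. This fiber is $\one\tw{-1}$ by (\ref{eq:seq1}). The other order is symmetric.
\end{proof}

\begin{lemma}\label{l:dual}
On $\FF$, the dual of a product of generators is obtained by exchanging $\calK_s$ with $\calK'_s$ and replacing $\calB_s$ by $\calB_s\tw{1}$, without changing the order.
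\end{lemma}
\begin{proof}
The product is the direct image of a line bundle on an iterated fiber product of stacks $\calH_\omega$, $\calH_s$ and $\St_s$. This fiber product is proper and quasi-smooth over $\calM$. Its relative dualizing complex is the tensor product of those of the factors. Now apply Grothendieck duality and (\ref{eq:omega}).
\end{proof}

\subsection{The braid group action}

\begin{prop}\label{p:reduced}
Let $w=s_1\cdots s_n$ be a reduced expression. Then $\calK_{s_1}*\cdots*\calK_{s_n}$ is CM. It is an $\calO_{\calH_w}$-subalgebra of $j_*\calO_{\Gamma_w}$, and this subalgebra depends only on $w$.
\end{prop}
\begin{proof}
Let $\Pi:\bY\to\bH$ be the composition of modifications. Smooth-locally over the last bundle $\calE_n$, it is the product of an identity map with the Bott--Samelson resolution for $s_n\cdots s_1$. By Prop.~\ref{p:log} and Prop.~\ref{p:van},
\begin{equation}\label{eq:bound}
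\Pi_*\big(\wedge^iE^\vee(-\epsilon\Sigma)\big)\text{ lies in degrees }\leq i\qquad(\epsilon=0,1).
\end{equation}
Both $\bY$ and the bounded parts of $\bH$ are flat over the first copy of $\Bun$, and derived pull-back is right exact. So (\ref{eq:bound}) remains true after base change to $\calM$.

The Koszul complex of $Z$ has $\wedge^iE^\vee$ in degree $-i$. Hence the direct images of $\calO_Z$ and of $\calO_Z(-\Sigma)\tw{n}$ on $\FF$ lie in degrees $\leq0$. These are the products $\calK_{s_1}*\cdots*\calK_{s_n}$ and $\calK'_{s_1}*\cdots*\calK'_{s_n}$. They are dual by Lem.~\ref{l:dual}, hence CM by Lem.~\ref{l:CM}. The first is the direct image of a structure sheaf and is $w$-framed, so it is a subalgebra of $j_*\calO_{\Gamma_w}$.

Any two reduced expressions are related by braid moves. For the last assertion we may therefore assume that $w$ lies in a finite standard parabolic subgroup of $\Wa$. Such a subgroup embeds in $W$. So the roots $\beta_i=s_1\cdots s_{i-1}(\alpha_{s_i})$ give distinct reflections of $W$, and distinct hyperplanes of $\frt$. The locus $\{r\leq1\}$ in $\calM$ is thus covered by the open sets
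\begin{equation*}
U_i=\{\beta_l(\bar\varphi)\neq0\text{ for all }l\neq i\}.
\end{equation*}
Over $U_i$, every factor of $Z$ except the $i$-th is the graph of an isomorphism between open substacks of $\calM$ (Sec.~\ref{ss:simple}). Composition with such a graph is an isomorphism between open parts of the groupoid. So $Z|_{U_i}$ is isomorphic to an open part of $\calH_{s_i}$, and it maps isomorphically onto $\calH_w|_{U_i}$. The product is therefore $\calO_{\calH_w}$ over $\{r\leq1\}$, and this determines it by Lem.~\ref{l:CM}(2).
\end{proof}

For $w=\omega s_1\cdots s_n$ with $n=\ell(w)$, put
\begin{equation*}
\calK_w=\calK_\omega*\calK_{s_1}*\cdots*\calK_{s_n},\qquad\tcH_w=\Spec_{\calH_w}\calK_w.
\end{equation*}
Conjugation by $\calH_\omega$ carries $\calH_s$ to $\calH_{\omega s\omega^{-1}}$. So by Lem.~\ref{l:inverse}, the kernel $\calK'_w=\calK_\omega*\calK'_{s_1}*\cdots*\calK'_{s_n}$ is inverse to $\calK_{w^{-1}}$, and it too depends only on $w$.

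The argument for the next proposition is modeled on the perversity of convolutions of standard and costandard sheaves, which underlies Mirkovi\'c's Wakimoto sheaves \cite{AB}.

\begin{prop}\label{p:mixed}
Let $v,w\in\tilW$, and let $\calB$ be any product of kernels $\calB_s$, possibly empty. Then $\calK'_v*\calB*\calK_w$ and $\calK_v*\calB*\calK'_w$ are CM.
\end{prop}
\begin{proof}
Let $\calC\subset\sD$ be the closure under extensions of the objects $\calK'_u\tw{i}[l]$ with $u\in\tilW$, $i\in\ZZ$ and $l\geq0$. It lies in degrees $\leq0$. We claim that it is stable under convolution on either side with $\calK_\omega$, $\calB_s$ and $\calK_s$.

This is clear for $\calK_\omega$. If $us>u$, then $\calK'_u*\calB_s$ is an extension of $\calK'_u$ by $\calK'_{us}\tw{-1}$, by (\ref{eq:seq2}). If $us<u$, then $\calK'_u*\calB_s\cong\calK'_{us}*\calB_s$ by Lem.~\ref{l:inverse}, and we are in the previous case. Finally, by (\ref{eq:seq1}), $\calK'_u*\calK_s$ is an extension of $\calK'_u\tw{-1}[1]$ by $\calK'_u*\calB_s$. Left convolution is symmetric.

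Both kernels in the statement therefore lie in $\calC$. They are dual up to a twist, so Lem.~\ref{l:CM} applies.
\end{proof}

\begin{theorem}\label{th:braid}
\begin{enumerate}
\item The stack $\tcH_w$ is Cohen--Macaulay. It is finite over $\calH_w$, and contains $\Gamma_w$ as the dense open preimage of the regular semisimple locus.
\item The kernel $\calK_w$ is invertible. Its inverse is the direct image of the relative dualizing sheaf of $\hl:\tcH_{w^{-1}}\to\calM$.
\item If $\ell(vw)=\ell(v)+\ell(w)$, there is a unique framed isomorphism $\calK_v*\calK_w\cong\calK_{vw}$. The assignment $T_w\mapsto\calK_w$ is a coherent action of the braid group of $\tilW$ on $\Db(\calM)$.
\item For $\lambda\in\xcoch(T)$ there are framed CM kernels $\Theta_\lambda$ on $\calH_\lambda$, equal to $\calK_\lambda$ for dominant $\lambda$, such that $\Theta_\lambda*\Theta_{\lambda'}=\Theta_{\lambda+\lambda'}$ for all $\lambda,\lambda'$.
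\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Prop.~\ref{p:reduced}, and (2) follows from Lem.~\ref{l:inverse} and Lem.~\ref{l:dual}. For (3), concatenate reduced expressions and use Prop.~\ref{p:reduced}. This gives a homomorphism to the group of framed invertible kernels, and hence a coherent action.

Length is additive on dominant coweights, so their kernels commute in this group. Write $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ dominant, and put $\Theta_\lambda=\calK_{\lambda_1}*\calK_{\lambda_2}^{-1}$. This is a well-defined homomorphism, and $\Theta_\lambda=\calK_{\lambda_1}*\calK'_{-\lambda_2}$ is CM by Prop.~\ref{p:mixed}.
\end{proof}

\begin{remark}
Line bundles $\calL$ on $\Bun$ also act, as kernels on $\Delta$. If $\calL$ has degree $0$ on the fibers of $\Bun\to\Bun_s$, it descends to $\Bun_s$ and commutes with $\calK_s$. If it has degree $-1$, then $\calO_{\bY_s}(-\Delta)\cong\calL\boxtimes(\calL\otimes T_s)^{-1}$, since the two sides have the same bidegree and agree on $\Delta$. In that case Lem.~\ref{l:inverse} gives
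\begin{equation*}
\calK_s*\calL*\calK_s\cong\calL\otimes T_s\tw{-1}.
\end{equation*}
These Bernstein relations are the counterpart of the relations with Chern classes in \cite{Y2}.
\end{remark}

\subsection{The Hecke category action}\label{ss:hecke}
The group $\tilW$ acts on $\frt$ through $W$. Since this action is not faithful, we use Abe's version of Soergel bimodules \cite{Abe}.

Let $R=k[\frt]$, with $\frt^*$ in degree one, and $R^\circ=R[\Phi^{-1}]$. Let $R_w$ be the bimodule $R$ with right action twisted by $w$. Put $\sB_s=R\otimes_{R^s}R$, so that $R^\circ\otimes_R\sB_s=R^\circ_e\oplus R^\circ_s$. Every product
\begin{equation}\label{eq:BS}
\sB=R_\omega\otimes_R\sB_{s_1}\otimes_R\cdots\otimes_R\sB_{s_n}\tw{i},
\end{equation}
where $\tw{i}$ is a grading shift, inherits a decomposition $R^\circ\otimes_R\sB=\bigoplus_{w\in\tilW}\sB^\circ_w$. Let $\Hom^\bullet$ denote the graded module of bimodule maps which respect these decompositions. The monoidal category $\sS$ is obtained from the objects (\ref{eq:BS}) and the maps of degree zero by adding finite sums and summands. The Rouquier complex of $w=\omega s_1\cdots s_n$, with $n=\ell(w)$, is the product of $R_\omega$ and the complexes
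\begin{equation*}
[R\tw{-1}\to\sB_{s_i}],\qquad1\mapsto\alpha_{s_i}\otimes1+1\otimes\alpha_{s_i},
\end{equation*}
placed in degrees $-1$ and $0$.

Pull-back along the flat map $\calM\to[\frt/\mathbb{G}_m]$ is an exact functor $N\mapsto\calO_{\calM}\otimes_RN$ on graded $R$-modules. It matches the two meanings of $\tw{1}$.

\begin{theorem}\label{th:hecke}
There is an exact monoidal functor $\Psi:K^b(\sS)\to\sD$ with $\Psi(\sB_s)=\calB_s$, which takes the Rouquier complex of $w$ to $\calK_w$. For $\sB,\sB'\in\sS$, the kernel $\Psi(\sB)$ is CM, and
\begin{equation}\label{eq:hom}
\calO_{\calM}\otimes_R\Hom^\bullet(\sB',\sB)\cong R^0\hl_*\sHom(\Psi\sB',\Psi\sB).
\end{equation}
\end{theorem}
\begin{proof}
Over the regular semisimple locus there is a monoidal functor $\Psi^\circ$, which places $\calO_{\calM^{\rs}}\otimes_{R^\circ}\sB^\circ_w$ on $\Gamma_w$. For $\sB$ as in (\ref{eq:BS}), define $\Psi\sB=\calK_\omega*\calB_{s_1}*\cdots*\calB_{s_n}\tw{i}$. This extends $\Psi^\circ\sB$, and it is CM by Prop.~\ref{p:mixed}. By Lem.~\ref{l:CM}(2), a morphism $\Psi^\circ\sB'\to\Psi^\circ\sB$ has at most one extension. So all identities between extensions hold automatically. We prove that the extensions exist, and prove (\ref{eq:hom}) at the same time.

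\emph{Step 1.} Pull-back of functions gives an isomorphism
\begin{equation}\label{eq:push}
\calO_{\calM}\otimes_R\sB\cong\hl_*\Psi\sB.
\end{equation}
For $\sB=\sB_s$, compare $0\to R\tw{-1}\to\sB_s\to R_s\to0$ with the direct image of (\ref{eq:seq1}). On the quotients we get an isomorphism by (\ref{eq:omega}). On the subobjects we get one because $\alpha_s\otimes1+1\otimes\alpha_s$ restricts on $\Delta$ to $2\alpha_s(\bar\varphi)$, which is an equation of $\Delta\cap\calH_s$. The general case follows by induction, since the bimodules (\ref{eq:BS}) are free left $R$-modules.

\emph{Step 2.} Suppose $\sB'=R$. A section of $\Psi\sB$ is killed by the ideal of $\Delta$ if and only if its restriction to the regular semisimple locus is supported on $\Gamma_e$. By (\ref{eq:push}) and flatness, these sections form the sheaf
\begin{equation*}
\calO_{\calM}\otimes_R\ker\Big(\sB\to\bigoplus_{w\neq e}\sB^\circ_w\Big)=\calO_{\calM}\otimes_R\Hom^\bullet(R,\sB).
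\end{equation*}
Thus morphisms out of $R$ extend, and (\ref{eq:hom}) holds in this case.

\emph{Step 3.} The Frobenius extension $R^s\subset R$ makes $\sB_s\tw{1}$ dual to $\sB_s$ in $\sS$. The coevaluation extends by Step 2. The evaluation is
\begin{equation*}
g_0\otimes g_1\otimes g_2\longmapsto g_0\,\frac{g_1-s(g_1)}{\alpha_s}\,g_2.
\end{equation*}
By (\ref{eq:Hs}), the composition $\St_s\times_{\calM}\St_s\to\St_s$ is a base change of $\hl:\St_s\to\calM$. So by (\ref{eq:push}), $\calB_s*\calB_s=\calB_s\oplus\calB_s\tw{-1}$, with summands generated by $1$ and $1\otimes\alpha_s\otimes1$. The evaluation extends as twice the projection to the second summand, followed by restriction to $\Delta$.

\emph{Step 4.} The extended maps satisfy the duality identities. They give adjunction isomorphisms
\begin{equation*}
\Hom(\calF'*\calB_s,\calF)=\Hom(\calF',\calF*\calB_s\tw{1}),
\end{equation*}
compatible with those of $\sS$ over the regular semisimple locus. These hold locally on $\calM$ via $\hl$, because the convolutions are on the right. Moving the factors of $\sB'$ to the other side one at a time reduces the general case to Step 2.

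We now have a monoidal functor on the objects (\ref{eq:BS}), and it extends to sums and summands. Its image consists of sheaves, between which mapping spaces are discrete. So it is also a monoidal functor of $\infty$-categories. It extends to $K^b(\sS)$ by the universal property of bounded complexes over an additive category \cite[Sec.~3]{LMRSW}. The assertion on Rouquier complexes follows from (\ref{eq:seq1}) and Step 1.
\end{proof}

\subsection{Back to cohomology}
For a kernel $\calF$, let $\cyc(\calF)$ be the alternating sum of the $d$-dimensional cycles of its cohomology sheaves. Thus $\cyc(\calK_w)=[\calH_w]$. As in \cite{Y1}, $(-)_\#$ denotes the action of a cycle as a cohomological correspondence.

\begin{cor}\label{c:decat}
\begin{enumerate}
\item The classes $[\calK_w]$ define an action of the Iwahori--Hecke algebra of $\tilW$ on $K_0(\Db(\calM))$, with parameter $q=[x^*L^{-1}]$.
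\item Over all of $\Aa\times X$, the map $\calF\mapsto\cyc(\calF)_\#$ takes convolution of kernels in the image of $\Psi$ to composition of endomorphisms of $f_*\Ql$. In particular, $w\mapsto[\calH_w]_\#$ is an action of $\tilW$.
\end{enumerate}
\end{cor}
\begin{proof}
The sequences (\ref{eq:seq1}) and (\ref{eq:seq2}) give $[\calK_s]+q=1+q[\calK_s]^{-1}$, which is the quadratic relation. With Th.~\ref{th:braid} this proves (1).

For $\calF$ in the image of $\Psi$ we have $\cyc(\calF)=\sum n_w[\calH_w]$. The element $\sum n_ww\in\ZZ[\tilW]$ is multiplicative in $\calF$, because $\Psi^\circ$ is monoidal. Over $\Aa$, the stack $\calM$ is Deligne--Mumford and $f$ is proper. By \cite[Prop.~A.6.2]{Y1}, the composition of the operators attached to $d$-cycles on $\calH$ can be computed over the regular semisimple locus, provided the rest of $\calH$ has dimension less than $d$. This condition is Cor.~\ref{c:dim}.
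\end{proof}

\appendix

\section{A vanishing theorem for Bott--Samelson varieties}\label{s:van}

In this appendix, $Y$ is a smooth variety of dimension $n$ with a simple normal crossing divisor $\Sigma$. We abbreviate $\Omega^i=\Omega^i_Y(\log\Sigma)$ and $\mathcal{V}=T_Y(-\log\Sigma)$.

\subsection{Frobenius splittings and the de Rham complex}
Assume $p>0$, and let $F$ be the absolute Frobenius. Recall that Frobenius splittings correspond to certain sections of $\omega_Y^{1-p}$ \cite[Sec.~1.3]{BK}. For $\Sigma=\emptyset$, the next lemma is due to Petrov \cite{Pe}, building on an observation of Bhatt and Vologodsky. For logarithmic decomposition results see also \cite{IY}. We include a direct proof of the form we need.

\begin{lemma}\label{l:formal}
Suppose $Y$ has a Frobenius splitting whose section vanishes to order at least $p-1$ along $\Sigma$. Then $F_*\Omega^\bullet\cong\bigoplus_i\Omega^i[-i]$ in the derived category of $\calO_Y$-modules.
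\end{lemma}
\begin{proof}
By the Cartier isomorphism, it suffices to show that $\Omega^\bullet$ is formal as a complex of $\calO^p$-modules, that is, isomorphic to the sum of its shifted cohomology sheaves.

Let $\calD$ be the enveloping algebra of the Lie algebroid $\mathcal{V}$. The map $\psi(\theta)=\theta^p-\theta^{[p]}$ is $p$-linear and takes values in the center of $\calD$. Write $\mathcal{V}'$ for $\mathcal{V}$ regarded as an $\calO^p$-module via $\calO\cong\calO^p$, and put $\overline{\calD}=\calD/\calD\psi(\mathcal{V})$. Choose local coordinates $y_i$ adapted to $\Sigma$. Put $\theta_i=y_i\partial_i$ if $y_i$ defines a component of $\Sigma$, and $\theta_i=\partial_i$ otherwise.

The symbols $\theta_i^p$ of the $\psi(\theta_i)$ form a regular sequence. So the Koszul complex $\calD\otimes_{\calO^p}\wedge^\bullet\mathcal{V}'$ resolves $\overline{\calD}$, and $\overline{\calD}$ is locally free over $\calO$. Its action on $\calO$ is faithful, since this is so away from $\Sigma$.

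The de Rham complex of the left module $\calD$ resolves the right module $\Omega^n[-n]$. The elements $\psi(\theta)$ act on $\Omega^n$ by zero, as one checks away from $\Sigma$. Applying the de Rham functor to the Koszul complex therefore gives
\begin{equation*}
\Omega^\bullet\otimes_{\calO}\overline{\calD}\cong\bigoplus_i\Omega^n\otimes_{\calO^p}\wedge^i\mathcal{V}'[i-n],
\end{equation*}
which is formal.

Regard the splitting as an $\calO^p$-linear map $\sigma:\calO\to\calO^p$ with $\sigma(1)=1$. Locally $\sigma=\partial_1^{p-1}\cdots\partial_n^{p-1}\circ h$, where $h$ is divisible by $y_i^{p-1}$ whenever $y_i$ defines a component of $\Sigma$. For these $i$ we have $\partial_i^{p-1}\circ y_i^{p-1}=\theta_i^{p-1}-1$. Hence $\sigma$ is a global section of $\overline{\calD}$, and $\theta\sigma=0$ for all $\theta\in\mathcal{V}$.

The map $g\mapsto g\sigma$ is thus a $\calD$-linear section of the map $\overline{\calD}\to\calO$, $P\mapsto P(1)$. So $\Omega^\bullet$ is a direct summand of a formal complex, and is itself formal.
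\end{proof}

\subsection{The vanishing theorem}
Now let $p\geq0$. Let $\pi:Y\to Y_w$ be the Bott--Samelson resolution of an affine Schubert variety, for a reduced word of length $n$, and let $\Sigma$ be its boundary. When $G$ is simply connected, the following facts are standard (\cite{Ma}, \cite{Fa}, \cite[Sec.~9--10]{PR}; compare \cite[Sec.~2.2]{BK}).
\begin{itemize}
\item $Y-\Sigma$ is the preimage of the open Schubert cell, and is an affine space.
\item $\omega_Y(\Sigma)\cong\pi^*\calL^{-1}$, where $\calL$ is the ample line bundle of degree one on each Schubert curve.
\item If $p>0$, then $Y$ is split by the $(p-1)$-st power of a section of $\omega_Y^{-1}$ which vanishes on $\Sigma$.
\end{itemize}

In characteristic zero, the case $\epsilon=1$ below is an instance of Steenbrink's vanishing theorem \cite{St}. The induction with fractional divisors is due to Hara \cite{Ha}.

\begin{prop}\label{p:van}
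For $\epsilon\in\{0,1\}$ and $l>i$, we have $R^l\pi_*\big(\wedge^i\mathcal{V}(-\epsilon\Sigma)\big)=0$.
\end{prop}
\begin{proof}
Passing to the simply connected cover of the derived group changes $Y_w$ by a finite morphism and does not change $Y$. So we may assume that $G$ is simply connected. The situation is then defined over $\ZZ$, and by generic base change we may assume $p>0$. Since $\wedge^i\mathcal{V}\cong\Omega^{n-i}\otimes\pi^*\calL$, we have to prove
\begin{equation}\label{eq:van}
R^l\pi_*\Omega^i(N)=0\qquad\text{for }i+l>n
\end{equation}
when $N=-\epsilon\Sigma$.

As $Y-\Sigma$ is an affine space, there is an ample divisor $A_0$ supported on $\Sigma$. A high power of $\calL$ has a nonzero section on $Y_w$ which vanishes on the boundary and is an eigenvector for the Iwahori subgroup. It does not vanish on the open cell, so its divisor pulls back to a divisor $A_1$ with support exactly $\Sigma$. The divisors $A_0\pm bA_1$ are $\pi$-ample for all $b$. Taking $b$ large and rescaling, we find a $\pi$-ample $\QQ$-divisor $A$ supported on $\Sigma$ with $\lfloor A\rfloor=-\epsilon\Sigma$.

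Put $N_e=\lfloor p^eA\rfloor$. For large $e$, this is a large multiple of a fixed $\pi$-ample divisor plus one of finitely many divisors. So (\ref{eq:van}) holds for $N=N_e$ by Serre vanishing.

We descend on $e$. We have $0\leq N_{e+1}-pN_e\leq(p-1)\Sigma$. The inclusion of complexes $\Omega^\bullet(pN_e)\subset\Omega^\bullet(N_{e+1})$ is therefore a quasi-isomorphism, because $y\partial_y$ is invertible on the span of $y^{-1},\dots,y^{-(p-1)}$. By Lem.~\ref{l:formal} and the projection formula,
\begin{equation*}
\bigoplus_i\Omega^i(N_e)[-i]\cong F_*\big(\Omega^\bullet(N_{e+1})\big).
\end{equation*}
If (\ref{eq:van}) holds for $N_{e+1}$, the direct image of the right side under $\pi$ lies in degrees $\leq n$. Hence (\ref{eq:van}) holds for $N_e$. The case $e=0$ is the proposition.
\end{proof}

\end{document}
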